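\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{On the moment explosion time in stochastic volatility models\\ driven by a one-dimensional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mijatovi\'c and Urusov (2012a) and Bernard, Cui and McLeish (2017) decide from the coefficients whether the stock price in a one-factor stochastic volatility model is a martingale. Lions and Musiela (2007) and Andersen and Piterbarg (2007) ask, more generally, which moments of the price are finite and for how long. We give an exact deterministic formula for the explosion time of every moment of order $p\notin[0,1]$. It holds for every correlation and for all Borel coefficients satisfying the Engelbert--Schmidt conditions, provided that near each boundary the variance is a bounded or monotone function of the factor. We deduce integral tests of Feller type for the existence of some moment and of all moments, and we evaluate the explosion time for all coefficients built from powers, exponentials and logarithms.
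\end{abstract}

\section{Introduction}

The martingale property of the stock price in a one-factor stochastic volatility model can be read off from the coefficients. Mijatovi\'c and Urusov (2012a) find necessary and sufficient conditions for perfect correlation, and Bernard, Cui and McLeish (2017) for arbitrary correlation. This settles the case $p=1$ of the problem of Lions and Musiela (2007) and Andersen and Piterbarg (2007), which is to decide when the price is a martingale with a finite moment of order $p$. The other values of $p$ determine whether superlinear payoffs have finite prices, whether Monte Carlo estimators have finite variance, and how steep the wings of the implied volatility are (R.~Lee (2004)). They also raise a different kind of question. The martingale property reduces to a classification of boundaries, whereas a moment can be finite up to some maturity $T^*(p)$ and infinite afterwards.

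The time $T^*(p)$ has been studied one class of models at a time. Jourdain (2004) treats lognormal volatility. Andersen and Piterbarg (2007) and Lions and Musiela (2007) treat coefficients of power type, and Carr and Willems (2019) a quadratic drift. For affine models, Keller-Ressel (2011) identifies $T^*(p)$ with the blow-up time of a Riccati equation. Rough models are considered by Gerhold, Gerstenecker and Pinter (2019), Gassiat (2019), and Bourdon and Jeannin (2026). The underlying question is whether an exponential functional $\E\exp\int_0^TV(Y_t)dt$ is finite; see Musiela (1986), Chung and Zhao (1995), and Stummer and Sturm (2000) for background. J.~Lee (2026) finds the exact horizon of Novikov's condition for a class of mean-reverting diffusions with constant volatility, including cubic drift. The recent criteria of Bayraktar and Xing (2026) and Guyon, Jeannin and Jourdain (2026), for multi-factor and Volterra models, concern $p=1$. We know of no formula for $T^*(p)$ that allows a general drift and diffusion coefficient.

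The main contribution of this paper is such a formula (Theorem \ref{main}). Let the factor have drift $\mu$ and diffusion coefficient $\sigma$, let $b$ be the volatility function and $\rho$ the correlation. Suppose that $b^2$ increases to infinity at the right endpoint. Solve the linear equation
\[
\tfrac12\sigma^2\psi''+(\mu+p\rho b\sigma)\psi'+\tfrac12p(p-1)b^2\psi=\lambda\psi,\qquad\psi(c)=1,\quad\psi'(c)=0,
\]
up to the first maximum $y_\lambda$ of $\psi$, and let $m$ be the speed measure for the drift $\mu+p\rho b\sigma$. Apart from two cases decided by Feller's integrals, the contribution of this endpoint is
\[
\liminf_{\lambda\to\infty}\ \frac1\lambda\,\log\frac{\int_c^{y_\lambda}\psi^2\,dm}{\int_c^{y_\lambda}\psi\,dm},
\]
and $T^*(p)$ is the smaller of the contributions of the two endpoints. No continuity or growth condition is imposed on $\mu$ or $\sigma$. To prove it, we reflect the factor at a barrier and move the barrier to the boundary. Stochastic monotonicity bounds each increment of the exponential functional by the corresponding increment of the principal Neumann eigenvalue. This gives a two-sided estimate (Theorem \ref{sandwich}) whose two sides blow up at the same time.

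The second contribution is to make the formula explicit. A truncated version of Feller's integral decides, in the same generality, whether the price has some moment of order $p>1$ and whether it has all moments (Proposition \ref{regimes}). For logarithmico-exponential coefficients we classify the explosion times into four types (Theorem \ref{tame}).

Section \ref{s2} reduces the problem to an exponential functional, whose explosion time is found in Section \ref{s3}. Section \ref{s4} states the results for the stock price. Section \ref{s5} works out several models, and Section \ref{s6} records what remains open.

\section{Necessary and sufficient conditions for finite moments}\label{s2}

\subsection{Probabilistic setup}

Let $J=(\ell,r)$ with $-\infty\le\ell<r\le\infty$, and let $\mu,\sigma,b:J\to\R$ be Borel functions such that
\begin{equation}\label{ES}
\sigma\ne0\text{ on }J,\qquad (1+|\mu|+b^2)/\sigma^2\in L^1_{loc}(J).
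\end{equation}
The equation
\begin{equation}\label{Y}
dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0=x_0\in J,
\end{equation}
has a weak solution, unique in law, up to its exit time $\zeta$ from $J$ (Karatzas and Shreve (1991), Section 5.5). We stop $Y$ at $\zeta$. Let $W^{(2)}$ be an independent Brownian motion, $\rho\in[-1,1]$, and $W^{(1)}=\rho W+\sqrt{1-\rho^2}\,W^{(2)}$. The discounted stock price is
\[
Z_t=\exp\big(L_t-\tfrac12\varphi_t\big),\qquad L_t=\int_0^{t\wedge\zeta}b(Y_u)\,dW^{(1)}_u,\qquad\varphi_t=\int_0^{t\wedge\zeta}b^2(Y_u)\,du,
\]
with $Z_t=0$ if $\varphi_t=\infty$. This is the setting of Bernard, Cui and McLeish (2017). We add one assumption:
\begin{equation}\label{M}
\text{each endpoint of $J$ has a neighbourhood on which $b^2$ is bounded or monotone.}
\end{equation}
It holds automatically when $Y$ is the variance, the volatility or the logarithm of either. For $p\notin[0,1]$, the \emph{moment explosion time} is
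\[
T^*(p)=\sup\Big\{T\ge0:\ \E\sup_{t\le T}Z_t^p<\infty\Big\}.
\]
By Doob's inequality, for $p>1$ the expectation is finite exactly when $Z$ is a martingale on $[0,T]$ and $\E Z_T^p<\infty$. For $p<0$ it is finite exactly when $\E Z_T^p<\infty$, because $Z^{p/2}$ is then a square-integrable submartingale.

The scale function $s$, the speed measure $m$ and the generator $\cL$ of $Y$ are given, for a fixed $c\in J$, by
\[
s'(y)=\exp\Big(-\int_c^y\frac{2\mu}{\sigma^2}\Big),\qquad m(dy)=\frac{2\,dy}{\sigma^2(y)s'(y)},\qquad\cL=\frac{d}{dm}\frac{d}{ds}.
\]
We write $Df=df/ds$, $s[x,z]=s(z)-s(x)$ and $m[x,z]=m([x,z])$. The hitting time of $y$ is $\tau_y$. Solutions of second-order equations are $C^1$ functions with absolutely continuous derivative. For a Borel function $V\ge0$ with $V/\sigma^2\in L^1_{loc}(J)$, define the test functions
\[
v(r)=\int_c^rs[y,r]\,m(dy),\qquad v_V(r)=\int_c^rs[y,r]\,V(y)\,m(dy).
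\]
We use the following published results.
\begin{itemize}
\item[(F1)] The endpoint $r$ is reached in finite time with positive probability if and only if $v(r)<\infty$ (Feller's test).
\item[(F2)] If $s(r)<\infty$ and $v_V(r)=\infty$, then $\int_0^\zeta V(Y_t)dt=\infty$ a.s.\ on $\{\lim_{t\to\zeta}Y_t=r\}$ (Mijatovi\'c and Urusov (2012b), Theorem 2.11).
\item[(F3)] If a regular one-dimensional diffusion hits a point with positive probability, then it does so before any given positive time with positive probability (Bruggeman and Ruf (2016)).
\item[(F4)] If $\tau$ is the exit time of an interval, $f\ge0$ and $\sup_x\E_x\int_0^\tau f(Y_t)dt\le\frac12$, then $\sup_x\E_x\exp\int_0^\tau f(Y_t)dt\le2$ (Khasminskii (1959)).
\end{itemize}

\subsection{Reduction to an exponential functional}

\begin{lem}\label{local}
Let $V\ge0$ with $V/\sigma^2\in L^1_{loc}(J)$, and let $\tau$ be the exit time of $[x_1,x_2]\subset J$. Then $\sup_x\E_x\exp\int_0^{T\wedge\tau}V(Y_t)dt<\infty$ for every $T<\infty$. The same holds if $Y$ is reflected at $x_1$.
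\end{lem}

\begin{proof}
In both cases the Green function with respect to $m$ is at most $s[x_1,x_2]$. Since $\int_{x_1}^{x_2}V\,dm<\infty$, (F4) applies to $(V-n)^+$ for large $n$. This gives the bound $2e^{nT}$.
\end{proof}

For $\theta\in\R$, the drift $\mu+\theta b\sigma$ again satisfies \eqref{ES}. Let $\E^{[\theta]}$ refer to \eqref{Y} with this drift, and for $q>0$ put
\[
F_{\theta,q}(T)=\E^{[\theta]}e^{q\varphi_T},\qquad \mathcal T(\theta,q)=\sup\{T\ge0:F_{\theta,q}(T)<\infty\},\qquad q_p=\tfrac12p(p-1).
\]
The next change of measure is the usual first step in this subject; compare Andersen and Piterbarg (2007) and Lions and Musiela (2007).

\begin{pr}\label{reduce}
Assume \eqref{ES} and let $p\notin[0,1]$. There is $C_p<\infty$ such that
\[
F_{p\rho,q_p}(T)\le\E\sup_{t\le T}Z_t^p\le C_p\,F_{p\rho,q_p}(T).
\]
In particular $T^*(p)=\mathcal T(p\rho,q_p)$.
\end{pr}

\begin{proof}
Let $\zeta_n\uparrow\zeta$ be the exit times of compact intervals exhausting $J$. By Lemma \ref{local} and Novikov's criterion, $Z$ and the stochastic exponential $\mathcal E(pL)$ are martingales when stopped at $\zeta_n$. Since $Z^p=\mathcal E(pL)e^{q_p\varphi}$, Girsanov's theorem and uniqueness in law give
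\[
\E Z^p_{T\wedge\zeta_n}=\E^{[p\rho]}\exp(q_p\varphi_{T\wedge\zeta_n}).
\]
Doob's inequality, applied to $Z$ if $p>1$ and to $Z^{p/2}$ if $p<0$, shows that $\E\sup_{t\le T\wedge\zeta_n}Z_t^p$ lies between this number and $C_p$ times it. Let $n\to\infty$ and use monotone convergence.
\end{proof}

\section{Classification of explosion times of exponential functionals}\label{s3}

In this section $Y$ is any diffusion of the form \eqref{Y}. The function $V\ge0$ satisfies $V/\sigma^2\in L^1_{loc}(J)$ and is bounded or monotone near each endpoint. Put
\[
X_t=\exp\int_0^{t\wedge\zeta}V(Y_u)\,du .
\]
We attach a number $T_r\in[0,\infty]$ to the endpoint $r$, according to three cases which are disjoint and cover all possibilities.

\smallskip
\noindent$\bullet$ Case (1): $V$ is bounded near $r$, or $v_V(r)<\infty$. Put $T_r=\infty$.

\noindent$\bullet$ Case (2): $V$ is unbounded near $r$, $v_V(r)=\infty$ and $v(r)<\infty$. Put $T_r=0$.

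\noindent$\bullet$ Case (3): $V$ is unbounded near $r$ and $v(r)=\infty$.
\smallskip

In Case (3), choose $c$ so that $V$ is nondecreasing on $[c,r)$, and let $\lambda_0=V(c+)$. Let $\psi_\lambda$ solve
\[
\cL\psi+V\psi=\lambda\psi,\qquad\psi(c)=1,\quad\psi'(c)=0 .
\]
For $\lambda>\lambda_0$, the derivative $\psi'_\lambda$ is positive just to the right of $c$. Let $y_\lambda$ be its first zero in $(c,r)$, and define
\begin{equation}\label{Tr}
\Gamma(\lambda)=\frac{\int_c^{y_\lambda}\psi_\lambda^2\,dm}{\int_c^{y_\lambda}\psi_\lambda\,dm}\ \ge1,\qquad T_r=\liminf_{\lambda\to\infty}\frac{\log\Gamma(\lambda)}{\lambda},
\end{equation}
with $\Gamma(\lambda)=\infty$ if there is no such zero. The number $T_\ell$ is defined in the same way after the substitution $y\mapsto-y$.

\subsection{The diffusion between two reflecting barriers}

The next three lemmas only use that $V$ is nondecreasing on $[c,r)$. For $y\in(c,r)$, let $\E^y_x$ refer to the diffusion reflected at $c$ and $y$ and started at $x$, and put $u_y(T)=\E^y_cX_T$. Let $\lambda(y)$ be the largest eigenvalue of the regular Sturm--Liouville operator $\cL+V$ on $[c,y]$ with Neumann conditions. Its positive eigenfunction is $h_y=\psi_{\lambda(y)}$. Put
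\[
\Gamma_y=\int_c^yh_y^2\,dm\Big/\int_c^yh_y\,dm,\qquad\bar h_y(x)=h_y(x\wedge y).
\]

\begin{lem}\label{eigen}
(i) $h_y$ is nondecreasing on $[c,y]$, and $\lambda(y)=\int_c^yVh_y\,dm\big/\int_c^yh_y\,dm\in[\lambda_0,V(y)]$.

(ii) For $\lambda>\lambda_0$, we have $\lambda(y)=\lambda$ if and only if $y=y_\lambda$. In this case $\Gamma_y=\Gamma(\lambda)$.

(iii) $\lambda(\cdot)$ is continuous and nondecreasing, $\lambda(c+)=\lambda_0$, and for $c<y<z<r$
\begin{equation}\label{green}
\big(\lambda(z)-\lambda(y)\big)\int_c^zh_z\bar h_y\,dm=h_y(y)\int_y^z\big(V-\lambda(y)\big)h_z\,dm .
\end{equation}
\end{lem}

\begin{proof}
We have $Dh_y(x)=\int_c^x(\lambda(y)-V)h_y\,dm$, and this vanishes at $x=y$. Once the integrand is negative, it stays negative. Hence $Dh_y\ge0$ on $[c,y]$, and $Dh_y>0$ on $(c,y)$ if $\lambda(y)>\lambda_0$. This proves (i) and one direction of (ii). Conversely, $\psi_\lambda$ is a positive Neumann eigenfunction on $[c,y_\lambda]$, so it is the principal one.

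The function $\bar h_y$ is $C^1$, satisfies the Neumann conditions on $[c,z]$, and
\[
(\cL+V)\bar h_y=\lambda(y)\bar h_y+\mathbf 1_{(y,z]}\big(V-\lambda(y)\big)h_y(y).
\]
Multiplying by $h_z$ and integrating by parts gives \eqref{green}. The map $(\lambda,x)\mapsto\psi_\lambda(x)$ is continuous. So (i) and \eqref{green} give $0\le\lambda(z)-\lambda(y)\le C\,m[y,z]$ on compact subsets of $(c,r)$. Finally $\lambda(c+)=\lambda_0$ by (i).
\end{proof}

\begin{lem}\label{mono}
Let $f$ be a bounded Borel function on $[c,y]$, and $\langle f\rangle_y=\int_c^yfh_y\,dm\big/\int_c^yh_y^2\,dm$. If $f/h_y$ is nondecreasing, then
\[
\E^y_c[X_tf(Y_t)]\le e^{\lambda(y)t}\langle f\rangle_y,\qquad \E^y_y[X_tf(Y_t)]\ge e^{\lambda(y)t}h_y(y)\langle f\rangle_y .
\]
If $f/h_y$ is nonincreasing, both inequalities are reversed. Moreover
\begin{equation}\label{uy}
e^{\lambda(y)T}/\Gamma_y\le u_y(T)\le e^{\lambda(y)T}.
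\end{equation}
\end{lem}

\begin{proof}
We use the ground state transform (see Pinsky (1995)). The process $e^{-\lambda(y)t}X_th_y(Y_t)$ is a martingale, and
\[
\E^y_x[X_tf(Y_t)]=e^{\lambda(y)t}h_y(x)\,\Pi_t(f/h_y)(x),
\]
where $\Pi_t$ is the semigroup of the reflected diffusion on $[c,y]$ with scale $h_y^{-2}ds$ and speed measure $h_y^2m$. Its invariant probability $\pi$ is proportional to $h_y^2m$. Two independent copies of this diffusion can be glued when they first meet, so $\Pi_t$ preserves monotone functions. For nondecreasing $g$ it follows that
\[
\Pi_tg(c)\le\pi(\Pi_tg)=\pi(g)\le\Pi_tg(y).
\]
Take $g=\pm f/h_y$ and note that $\pi(f/h_y)=\langle f\rangle_y$. The lower bound in \eqref{uy} is the case $f=1$. The upper bound holds because $h_y\ge1$ and $\E^y_c[X_Th_y(Y_T)]=e^{\lambda(y)T}$.
\end{proof}

The next lemma is the key step. It shows that the weight $1/\Gamma_y$ in the lower bound \eqref{uy} also controls the growth of $u_y$ from above.

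\begin{lem}\label{step}
For $c<y<z<r$,
\[
0\le u_z(T)-u_y(T)\le C(y,z)\,\frac{Te^{\lambda(z)T}}{\Gamma_y}\big(\lambda(z)-\lambda(y)\big),\qquad C(y,z)=\frac{h_z(z)}{h_z(y)}\cdot\frac{\int_c^zh_z\bar h_y\,dm}{\int_c^zh_z^2\,dm}.
\]
\end{lem}

\begin{proof}
For $x>y$ put $g(t,x)=\E^y_y\big[X_t\big(V(x)-V(Y_t)\big)\big]\ge0$. We first show that
\begin{equation}\label{duhamel}
u_z(T)-u_y(T)=\int_0^T\E^z_c\big[X_t\mathbf 1_{\{Y_t>y\}}\,g(T-t,Y_t)\big]\,dt .
\end{equation}
Let $\alpha>V(z)$. By the Feynman--Kac formula, for bounded $f$ the function
\[
G^zf(x)=\int_0^\infty e^{-\alpha t}\,\E^z_x[X_tf(Y_t)]\,dt
\]
is the unique solution of $(\alpha-\cL-V)G^zf=f$ on $[c,z]$ with Neumann conditions. Let $U=G^y1$ and $\bar U(x)=U(x\wedge y)$. Then $\bar U$ is $C^1$ and satisfies the Neumann conditions on $[c,z]$. The function $(\alpha-\cL-V)\bar U$ equals $1$ on $[c,y]$ and $(\alpha-V)U(y)$ on $(y,z]$. Hence
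\[
G^z1-\bar U=G^zf,\qquad f=\mathbf 1_{(y,z]}\big(1-\alpha U(y)+VU(y)\big).
\]
Since $dX_t=X_tV(Y_t)dt$, we have $\alpha U(y)-1=G^yV(y)$. So $f(x)=\int_0^\infty e^{-\alpha t}g(t,x)dt$ for $x>y$. Evaluating the last display at $c$, we see that the two sides of \eqref{duhamel} have the same Laplace transform. Both are continuous in $T$, so they are equal. In particular $u_z\ge u_y$.

For $x>y$, the function $(V(x)-V)/h_y$ is nonincreasing on $[c,y]$, as a product of two nonnegative nonincreasing functions. Lemma \ref{mono} at the starting point $y$ and Lemma \ref{eigen}(i) give
\begin{equation}\label{b1}
\mathbf 1_{\{x>y\}}\,g(t,x)\le e^{\lambda(y)t}\,\frac{h_y(y)}{\Gamma_y}\,k(x),\qquad k=\mathbf 1_{(y,z]}\big(V-\lambda(y)\big).
\end{equation}
The function $k$ is nonnegative and nondecreasing on $[c,z]$, and $k\le kh_z/h_z(y)$. Lemma \ref{mono} on $[c,z]$, at the starting point $c$ and with $f=kh_z$, gives
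\begin{equation}\label{b2}
\E^z_c[X_tk(Y_t)]\le\frac{e^{\lambda(z)t}}{h_z(y)}\,\frac{\int_c^zkh_z^2\,dm}{\int_c^zh_z^2\,dm}\le e^{\lambda(z)t}\,\frac{h_z(z)}{h_z(y)}\,\frac{\int_c^zkh_z\,dm}{\int_c^zh_z^2\,dm}.
\end{equation}
Insert \eqref{b1} and \eqref{b2} into \eqref{duhamel}. Then use $\lambda(y)\le\lambda(z)$, and replace $h_y(y)\int_c^zkh_z\,dm$ by the left side of \eqref{green}.
\end{proof}

\begin{theo}\label{sandwich}
In Case (3), let $u(T)$ be the expectation of $X_T$ for the diffusion on $[c,r)$ started and reflected at $c$. For every $T>0$,
\begin{equation}\label{twosided}
\sup_{\lambda>\lambda_0}\frac{e^{\lambda T}}{\Gamma(\lambda)}\ \le\ u(T)\ \le\ e^{\lambda_0T}+T\int_{\lambda_0}^\infty\frac{e^{\lambda T}}{\Gamma(\lambda)}\,d\lambda .
\end{equation}
Consequently $u(T)<\infty$ for $T<T_r$, and $u(T)=\infty$ for $T>T_r$.
\end{theo}

\begin{proof}
We first check that $u_y(T)\uparrow u(T)$ as $y\uparrow r$. By (F1), $P_c(\tau_z\le T)\to0$ as $z\uparrow r$. A barrier at $z$ has no effect before $\tau_z$, so $u(T)\le\lim_zu_z(T)$. Conversely, apply the inequality $u_y\le u_z$ to the potential $V\wedge V(y)$. It gives $u_y(T)\le u(T)+e^{V(y)T}P_c(\tau_z\le T)$, and we let $z\uparrow r$.

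The lower bound in \eqref{twosided} now follows from \eqref{uy} and Lemma \ref{eigen}(ii).

The functions $\Gamma_y$ and $C(y,z)$ are continuous, and $C(y,y)=1$. Summing Lemma \ref{step} over partitions of $[y,z]$ with mesh tending to zero, we obtain
\[
u_z(T)-u_y(T)\le T\int_y^z\frac{e^{\lambda(x)T}}{\Gamma_x}\,d\lambda(x)=T\int_{\lambda(y)}^{\lambda(z)}\frac{e^{\lambda T}}{\Gamma(\lambda)}\,d\lambda .
\]
The equality uses Lemma \ref{eigen}(ii); the set $\{x:\lambda(x)=\lambda_0\}$ has $d\lambda(x)$-measure zero. Let $z\uparrow r$ and $y\downarrow c$, and use the upper bound in \eqref{uy}.
\end{proof}

\subsection{The explosion time}

To combine the two endpoints, fix $\ell<\ell_1<\ell_0<x_0<r_0<r_1<r$ and put
\[
K_r(T)=\E_{r_1}X_{T\wedge\tau_{r_0}},\qquad K_\ell(T)=\E_{\ell_1}X_{T\wedge\tau_{\ell_0}}.
\]

\begin{lem}\label{glue}
If $K_\ell(T)$ and $K_r(T)$ are finite, so is $\E_{x_0}X_T$. If $\E_{x_0}X_{T'}<\infty$ for some $T'>T$, then $K_\ell(T)$ and $K_r(T)$ are finite. Both statements hold, with $K_\ell$ omitted, for the diffusion started and reflected at a point $c<r_0$.
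\end{lem}

\begin{proof}
Let $\eta$ be the first visit to $\{\ell_0,r_0\}$ after the first visit to $\{\ell_1,r_1\}$. Let $0=\eta_0\le\eta_1\le\dots$ be its iterates, which tend to infinity by path continuity. If $K_\ell(T)$ and $K_r(T)$ are finite, Lemma \ref{local} and the strong Markov property give $\E_xX_{T\wedge\eta}\le K<\infty$ for $x\in\{\ell_0,x_0,r_0\}$. Since $\eta>0$, dominated convergence yields an $\alpha$ with $\E_x[e^{-\alpha\eta}X_\eta;\eta\le T]\le\frac12$ for these $x$. Therefore
\[
\E_{x_0}X_T=\sum_{n\ge0}\E_{x_0}[X_T;\eta_n\le T<\eta_{n+1}]\le K\sum_{n\ge0}\E_{x_0}[X_{\eta_n};\eta_n\le T]\le Ke^{\alpha T}\sum_{n\ge0}2^{-n}.
\]
Conversely, $\E_{x_0}X_{T'}\ge P_{x_0}(\tau_{r_1}\le T'-T)\,K_r(T)$, and the probability is positive by (F3). The same arguments apply to $K_\ell$ and to the reflected diffusion.
\end{proof}

\begin{theo}\label{expl}
For every $x_0\in J$, the expectation $\E_{x_0}\exp\int_0^{T\wedge\zeta}V(Y_t)dt$ is finite if $T<T_\ell\wedge T_r$ and infinite if $T>T_\ell\wedge T_r$. The number $T_r$ depends only on the coefficients near $r$, and not on $c$.
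\end{theo}

\begin{proof}
In Case (3), take $r_0>c$. By Theorem \ref{sandwich} and the reflected version of Lemma \ref{glue},
\begin{equation}\label{KT}
\sup\{T\ge0:K_r(T)<\infty\}=T_r .
\end{equation}
This proves the last assertion. In Case (1), \eqref{KT} holds when $r_0$ is close to $r$. This is clear if $V$ is bounded near $r$. If $v_V(r)<\infty$ it follows from (F4), because the Green function of $(r_0,r)$ at $(x,y)$ is at most $s[y,r]$. So Lemma \ref{glue} proves the theorem unless an endpoint is in Case (2). If an endpoint is in Case (2), then (F1)--(F3) show that $X_T=\infty$ with positive probability for every $T>0$.
\end{proof}

\subsection{An integral test}

Feller's integral can be written as $v(r)=\int_c^rm[c,z]\,s(dz)$. In Case (3), a truncated version of it gives the order of magnitude of $T_r$ without solving a differential equation. Define
\begin{gather*}
I(y,\lambda)=\int_c^y\sup_{c\le x<z}\min\Big\{m[x,z],\frac1{\lambda s[x,z]}\Big\}\,s(dz),\\
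\Lambda_V(y)=1\vee\sup_{c\le x<z\le y}\frac{\int_z^yV\,dm-1/s[x,z]}{m[x,y]},\qquad
\Theta_r(V)=\liminf_{y\uparrow r}I\big(y,\Lambda_V(y)\big).
\end{gather*}
Note that $I(y,\lambda)$ is nonincreasing in $\lambda$, while $\lambda I(y,\lambda)$ is nondecreasing. Let $\psi^0_\lambda$ be the function $\psi_\lambda$ for the potential $0$, and write $\lambda_V(y)$ for $\lambda(y)$. The first estimate below is a form of a classical bound for Krein strings (see Kotani and Watanabe (1982)). The second uses the truncation method of Maz'ya (2011) for Hardy inequalities.

\begin{lem}\label{est}
(i) $\frac12\lambda I(y,\lambda)\le\log\psi^0_\lambda(y)\le2\lambda I(y,\lambda)$ for $\lambda>0$.

(ii) $\Lambda_V(y)\le1\vee\lambda_V(y)$, and there is a constant $C$ with $\lambda_V(y)\le\frac43\Lambda_{12V}(y)+C$ near $r$.
\end{lem}

\begin{proof}
(i) Write $\psi=\psi^0_\lambda$ and $w=D\psi/\psi$, so that $\log\psi(y)=\int_c^yw\,ds$. Both $\psi$ and $D\psi$ increase. For $c\le x<z$ we have $\psi(z)\le\psi(x)+s[x,z]D\psi(z)$ and $D\psi(z)\ge\lambda m[x,z]\psi(x)$. Hence
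\[
1/w(z)\le1/(\lambda m[x,z])+s[x,z],
\]
which gives the lower bound. Also $D\psi(z)\le D\psi(x)+\lambda m[x,z]\psi(z)$ and $D\psi(x)\le\psi(z)/s[x,z]$. Hence $w(z)\le\lambda m[x,z]+1/s[x,z]$, and $w(z)\le\lambda m[c,z]$. Use the second bound if $\lambda m[c,z]\le1/s[c,z]$. Otherwise use the first, with $x$ chosen so that its two terms are equal.

(ii) The eigenvalue $\lambda_V(y)$ is the maximum of $\big(\int Vf^2dm-\int(Df)^2ds\big)\big/\int f^2dm$, the integrals being over $[c,y]$. For the first inequality take $f=0$ on $[c,x]$, $f=1$ on $[z,y]$, and $f$ linear in $s$ in between.

For the second, write $h=h_y$ and $\Lambda=\Lambda_{12V}(y)$. Let $z_0=c$, and for each $k\ge1$ with $2^k\le h(y)$ let $z_k$ be the first point where $h=2^k$. By the definition of $\Lambda$,
\[
12\int_{z_k}^yV\,dm\le\frac1{s[z_{k-1},z_k]}+\Lambda\,m[z_{k-1},y],\qquad12\int_c^yV\,dm\le C_1+\Lambda\,m[c,y].
\]
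The second bound is obtained with $x=c$ and a fixed $z$, so $C_1$ does not depend on $y$ near $r$. By the Cauchy--Schwarz inequality, $4^{k-1}/s[z_{k-1},z_k]\le\int_{z_{k-1}}^{z_k}(Dh)^2ds$. Moreover
\[
h^2\le4+3\sum_{k\ge1}4^k\mathbf 1_{[z_k,y]},\qquad4+3\sum_{k\ge1}4^k\mathbf 1_{[z_{k-1},y]}\le16h^2 .
\]
Together these give $12\int Vh^2dm\le4C_1+12\int(Dh)^2ds+16\Lambda\int h^2dm$. Since $h$ attains the maximum above and $\int h^2dm\ge m[c,y]$, the claim follows.
\end{proof}

\begin{theo}\label{test}
In Case (3), $\ \frac18\,\Theta_r(24V)\le T_r\le2\,\Theta_r(V)$.
\end{theo}

\begin{proof}
We work with the diffusion started and reflected at $c$. It satisfies $\E_ce^{-\lambda\tau_y}=1/\psi^0_\lambda(y)$, which tends to $0$ as $y\uparrow r$. So $I(y,\lambda)\to\infty$ for fixed $\lambda$, and $\Theta_r(V)=\infty$ if $\Lambda_V$ is bounded. If $\Lambda_V$ is unbounded, then $\lambda(y)\to\infty$ and $\lambda(y)\ge\Lambda_V(y)$ near $r$. Since $V\ge0$, we have $\Gamma_y\le h_y(y)\le\psi^0_{\lambda(y)}(y)$. Lemma \ref{est}(i) gives $\log\Gamma(\lambda(y))\le2\lambda(y)I(y,\Lambda_V(y))$, which proves the upper bound.

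If $\lambda_{2V}$ is bounded, then $u(T)<\infty$ for all $T$ by \eqref{uy}, and $T_r=\infty$. Otherwise choose $x_n\uparrow r$ with $\lambda_{2V}(x_n)=n$ for large $n$. By the Cauchy--Schwarz inequality, Markov's inequality and \eqref{uy} for $2V$,
\[
\E_c[X_T;\tau_{x_n}\le T<\tau_{x_{n+1}}]\le\Big(\frac{e^{nT}}{\psi^0_n(x_n)}\Big)^{1/2}e^{(n+1)T/2}.
\]
By Lemma \ref{est}, for large $n$ we have $n\le2\Lambda_{24V}(x_n)$, and so $\log\psi^0_n(x_n)\ge\frac n4I(x_n,\Lambda_{24V}(x_n))$. The right side of the display is therefore summable if $T<\Theta_r(24V)/8$, and then $u(T)<\infty$.
\end{proof}

\subsection{Explicit explosion times}

The first evaluation of \eqref{Tr} needs no smoothness. It includes Brownian motion with an arbitrary increasing potential.

\begin{pr}\label{area}
In Case (3), suppose that $r=\infty$, $\sigma=1$, and $\mu$ is nonnegative and nondecreasing on $[c,\infty)$. Then
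\[
T_r=\liminf_{\lambda\to\infty}\frac{A(\lambda)}\lambda,\qquad A(\lambda)=\int_c^\infty\Big(\sqrt{\mu^2+2(\lambda-V)^+}-\mu\Big)\,dx .
\]
\end{pr}

\begin{proof}
Take $c=0$ and denote the integrand by $k_\lambda$. It is nonincreasing in $x$. Up to $y_\lambda$, the function $w=\psi'_\lambda/\psi_\lambda\ge0$ solves
\[
w'=2(\lambda-V)-2\mu w-w^2,\qquad w(0)=0 .
\]
Hence $w\le\sqrt{2\lambda}$. The zero $y_\lambda$ exists because $w'\le-2$ where $V\ge\lambda+1$, and $k_\lambda=0$ beyond $y_\lambda$. The right side of the equation is nonincreasing in $x$ and in $w\ge0$. So if it is negative at a point, $w$ never again exceeds its value there. It follows that $w$ is nondecreasing up to a point $x_1$ and nonincreasing afterwards.

After $x_1$ we have $w\ge k_\lambda$ a.e. Before $x_1$ we have $w'=(k_\lambda-w)(k_\lambda+w+2\mu)\ge0$ a.e. So $k_\lambda\ge w(x_1)$ there, and $k_\lambda-w\le w'/w(x_1)$. Thus $\int_0^{y_\lambda}(k_\lambda-w)^+dx\le1$, and for $0<\varepsilon<1$
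\[
\log\psi_\lambda\big((1-\varepsilon)y_\lambda\big)\ge(1-\varepsilon)A(\lambda)-1 .
\]
The measure $\psi_\lambda m$ has a nondecreasing density on $[0,y_\lambda]$, so $[(1-\varepsilon)y_\lambda,y_\lambda]$ carries at least a fraction $\varepsilon$ of its mass. Therefore $\log\Gamma(\lambda)\ge(1-\varepsilon)A(\lambda)-1+\log\varepsilon$.

Where $w>k_{\lambda+1}$, the equation gives $-w'\ge(w-k_{\lambda+1})w+2\ge\frac12(w-k_{\lambda+1})(1+w)$. Since $w$ rises and falls only once,
\[
\log\Gamma(\lambda)\le\log\psi_\lambda(y_\lambda)\le A(\lambda+1)+2\log(1+\sqrt{2\lambda}).
\]
Divide both bounds by $\lambda$, and let $\lambda\to\infty$ and then $\varepsilon\to0$.
\end{proof}

A \emph{Hardy field} at $r$ is a field of germs of real functions at $r$ that is closed under differentiation. Its elements are eventually monotone and of constant sign, so they have limits in $[-\infty,\infty]$. It can be enlarged to contain the real constants and the primitives and exponentials of its elements (Rosenlicht (1983)). The functions defined near $r$ by a finite formula involving the variable, constants, arithmetic operations, $\exp$ and $\log$ form a Hardy field (Hardy (1910)).

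Suppose that $\mu,\sigma,V$ lie in a Hardy field at $r$. We may take $\sigma>0$. With $c$ close to $r$, define
\begin{equation}\label{lamperti}
x=\int_c^y\frac{dz}{\sigma(z)},\qquad R=x(r-),\qquad\beta=\frac\mu\sigma-\frac{\sigma'}2,\qquad Q=V-\frac12\Big(\beta^2+\frac{d\beta}{dx}\Big).
\end{equation}
When $R=\infty$, the following limits at $r$ exist in $[-\infty,\infty]$:
\[
\chi=\lim\beta/x,\qquad\nu=\lim2V/x^2,\qquad\omega=\lim2Q/x^2 .
\]

\begin{theo}\label{tame}
In Case (3), suppose that $\mu,\sigma,V$ lie in a Hardy field at $r$.

(a) If $R=\infty$ and $\chi$ is finite, then $T_r=\int_0^\infty\frac{da}{a^2+2\chi a+\nu}$. This is read as $0$ if $\nu=\infty$, and as $\infty$ if the denominator has a zero in $[0,\infty)$.

(b) If $R=\infty$ and $\chi=-\infty$, then $T_r=\pi/\sqrt\omega$. This is read as $0$ if $\omega=\infty$, and as $\infty$ if $\omega\le0$.

(c) If $R=\infty$ and $\chi=\infty$, then $T_r=\liminf_{\lambda\to\infty}\lambda^{-1}\int_0^\infty\big(\sqrt{\beta^2+2(\lambda-V)^+}-\beta\big)dx$.

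(d) If $R<\infty$, then $T_r=\infty$ if, for some $\lambda$, the equation $d^2f/dx^2+2(Q-\lambda)f=0$ has a solution without zeros near $R$. Otherwise $T_r=0$. In particular $T_r=\infty$ if $Q-\frac18(R-x)^{-2}$ is bounded above, and $T_r=0$ if $\lim(R-x)^2Q>\frac18$.
\end{theo}

The proof is in Appendix \ref{A}. Type (a) has the form found for the Heston model by Andersen and Piterbarg (2007). The constant in type (b) is the one found by J.~Lee (2026) for Novikov functionals, and we use the same transfer to Wiener measure.

\section{Generalization of results of Lions--Musiela and Andersen--Piterbarg}\label{s4}

We now return to the stock price.

\begin{theo}\label{main}
Assume \eqref{ES} and \eqref{M}, and let $\rho\in[-1,1]$ and $p\notin[0,1]$. Let $T_\ell(p)$ and $T_r(p)$ be the numbers defined at the start of Section \ref{s3} for the drift $\mu+p\rho b\sigma$, the diffusion coefficient $\sigma$ and the potential $V=\frac12p(p-1)b^2$. Then, for every $x_0\in J$,
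\[
T^*(p)=T_\ell(p)\wedge T_r(p).
\]
If $\mu,\sigma,b$ lie in a Hardy field at an endpoint in Case (3), its contribution is given by Theorem \ref{tame}.
\end{theo}

\begin{proof}
Combine Proposition \ref{reduce} and Theorem \ref{expl}.
\end{proof}

For the integral tests, set $\Theta_r=T_r$ in Cases (1) and (2). Let $\Theta(\theta,q)$ be the minimum of $\Theta_\ell(qb^2)$ and $\Theta_r(qb^2)$, computed with the drift $\mu+\theta b\sigma$. It is nonincreasing in $q$, so it has limits $\Theta(\theta,0+)$ and $\Theta(\theta,\infty)$. For $t,\Theta\in[0,\infty]$, write $t\approx\Theta$ if $\Theta/8\le t\le2\Theta$.

\begin{pr}\label{regimes}
Assume \eqref{ES} and \eqref{M}. Then
\[
\sup_{p>1}T^*(p)\approx\Theta(\rho,0+),\qquad\sup_{p<0}T^*(p)\approx\Theta(0,0+).
\]
If $|\rho|<1$, then also $\inf_{p>1}T^*(p)=\inf_{p<0}T^*(p)\approx\Theta(0,\infty)$. In particular:

(1) $Z$ is an $L^p$ martingale on $[0,T]$ for some $p>1$ and $T>0$ if and only if $\Theta(\rho,0+)>0$.

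(2) For $|\rho|<1$, we have $T^*(p)=\infty$ for all $p\notin[0,1]$ if and only if $\Theta(0,\infty)=\infty$.
\end{pr}

\begin{proof}
Fix $T$, and let $M=\int b(Y)dW$. By H\"older's inequality, the set of $(\theta,a)$ such that $\sup_n\E\exp(\theta M_{T\wedge\zeta_n}+a\varphi_{T\wedge\zeta_n})<\infty$ is convex. Its upper boundary $a^*(\theta)$ is concave and at least $-\theta^2/2$. So $a^*$ is either identically infinite, or finite and continuous. Put $q^*(\theta)=a^*(\theta)+\theta^2/2$. By Girsanov's theorem, $F_{\theta,q}(T)$ is finite for $q<q^*(\theta)$ and infinite for $q>q^*(\theta)$.

If $q^*(\rho)>0$, then $q_p<q^*(p\rho)$ for $p>1$ close to $1$. If $q^*(\rho)=0$, a supporting line of $a^*$ at $\rho$ must be the tangent to $-\theta^2/2$. Then $q^*(\theta)\le(\theta-\rho)^2/2$, and so $q^*(p\rho)<q_p$ for all $p>1$. By Proposition \ref{reduce}, and since $T$ is arbitrary, $\sup_{p>1}T^*(p)=\sup_q\mathcal T(\rho,q)$. The same argument at $\theta=0$ gives $\sup_{p<0}T^*(p)=\sup_q\mathcal T(0,q)$.

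If $q^*(0)=\infty$, then $q^*\equiv\infty$ and all moments are finite at $T$. Otherwise $a^*$ lies below an affine function. Then $q^*(p\rho)\le p^2\rho^2/2+O(|p|)$, which is less than $q_p$ for large $|p|$ when $|\rho|<1$. So both infima equal $\inf_q\mathcal T(0,q)$.

Finally, Theorems \ref{expl} and \ref{test} give $\Theta(\theta,24q)/8\le\mathcal T(\theta,q)\le2\Theta(\theta,q)$.
\end{proof}

\begin{re}
Let $Z$ be a positive martingale. The critical moment $p_+(T)=\sup\{p:\E Z_T^p<\infty\}$ is a generalized inverse of $T^*$ on $(1,\infty)$. By R.~Lee (2004), the implied volatility at log-strike $k$ satisfies
\[
\limsup_{k\to\infty}\frac{T\sigma_{\rm imp}^2(k,T)}{k}=\frac{2}{\big(\sqrt{p_+(T)}+\sqrt{p_+(T)-1}\big)^2},
\]
and the negative moments govern the left wing. Theorem \ref{main} therefore determines both wing slopes, except at the countably many maturities where they may jump.
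\end{re}

\begin{re}
Theorem \ref{expl} gives $\mathcal T(\theta,q)$ for all $\theta$ and $q>0$. For example, $\mathcal T(0,\frac12)$ is the exact horizon of Novikov's condition for $Z$. It also covers the time-changed L\'evy models of Carr and Wu (2004) with a diffusive activity rate. Suppose that $\zeta=\infty$, and let $N$ be an independent L\'evy process with $\E e^{N_1}=1$ and $\E e^{pN_1}<\infty$. Conditioning on the Brownian motions and on $Y$ in the proof of Proposition \ref{reduce} shows that the $p$-th moment of $Z_te^{N_{\varphi_t}}$ explodes at $\mathcal T(p\rho,\,q_p+\log\E e^{pN_1})$.
\end{re}

\section{Examples of correlated stochastic volatility models}\label{s5}

In all the examples $p\notin[0,1]$, $J=(0,\infty)$, and $b$ is bounded near $0$. Hence $T^*(p)=T_r(p)$. The test functions and the quantities in \eqref{lamperti} refer to the drift $\mu_p=\mu+p\rho b\sigma$ and to $V=q_pb^2$.

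\subsection{Power-type stochastic volatility models}

Consider
\begin{equation}\label{power}
dZ_t=Z_tY_t^\delta\,dW^{(1)}_t,\qquad dY_t=\kappa(\bar y-Y_t)\,dt+\xi Y_t^\gamma\,dW_t,
\end{equation}
with $\delta,\xi,\bar y>0$, $\kappa\ge0$ and $0\le\gamma\le1$. This family contains the stopped Heston model, the GARCH diffusion and the lognormal SABR model. Parts (i)--(iii) below recover the pattern found by Jourdain (2004), Andersen and Piterbarg (2007) and Lions and Musiela (2007). Part (iv) decides the critical moment throughout the family.

\begin{pr}\label{ppower}
For the model \eqref{power}:

(i) If $\delta+\gamma<1$, then $T^*(p)=\infty$.

(ii) If $\delta+\gamma=1$, then $T^*(p)=\frac1\delta\int_0^\infty\frac{da}{a^2+2(p\rho\xi-\kappa)a+\xi^2p(p-1)}$, read as in Theorem \ref{tame}(a).

(iii) If $\delta+\gamma>1$, then $T^*(p)=\infty$ when $\rho<0$ and $1<p<1/(1-\rho^2)$. Apart from this case and case (iv), $T^*(p)=0$.

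(iv) Let $\delta+\gamma>1$, $-1<\rho<0$ and $p=1/(1-\rho^2)$. If $\kappa=0$ and $\delta=3(1-\gamma)>\gamma$, then
\[
T^*(p)=\frac{\pi}{(1-\gamma)\sqrt{p|\rho|\,\xi^3(\delta-\gamma)}}.
\]
We have $T^*(p)=0$ if $\gamma<1$, $\kappa=0$ and $\delta>\max\{\gamma,3(1-\gamma)\}$, and also if $\gamma=1$, $\delta>1$ and $2\kappa\le\xi^2(\delta-1)$. Otherwise $T^*(p)=\infty$.
\end{pr}

\begin{proof}
Here $\mu_p=\kappa(\bar y-y)+p\rho\xi y^{\delta+\gamma}$. If $\delta+\gamma>1$ and $p\rho>0$, l'H\^opital's rule shows that the integrand of $v(\infty)$ is asymptotic to $1/\mu_p$. So $v(\infty)<\infty$ and $v_V(\infty)=\infty$, which is Case (2). Otherwise $\mu_p\le C(1+y)$, so infinity is not reached and we are in Case (3). Then $x\sim y^{1-\gamma}/(\xi(1-\gamma))$, or $x\sim\xi^{-1}\log y$ if $\gamma=1$, and
\[
\beta=p\rho y^\delta+\beta_0,\qquad\beta_0=\frac\kappa\xi\big(\bar yy^{-\gamma}-y^{1-\gamma}\big)-\frac{\gamma\xi}2y^{\gamma-1},\qquad\frac{\beta_0}x\to-\kappa(1-\gamma).
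\]
Theorem \ref{tame}(a) gives (i), (ii), and (iii) for $\rho=0$. In the remaining case $\delta+\gamma>1$ and $k=-p\rho>0$. Then $\chi=-\infty$ and
\[
2Q=p\big(p(1-\rho^2)-1\big)y^{2\delta}-\frac{2k\kappa}\xi\big(y^{\delta+1-\gamma}-\bar yy^{\delta-\gamma}\big)+k\xi(\delta-\gamma)y^{\delta+\gamma-1}-\beta_0^2+O(1).
\]
We apply Theorem \ref{tame}(b). If the first coefficient is nonzero, then $\omega=\pm\infty$ according to its sign, which proves (iii). Suppose that it vanishes. If $\gamma<1$ and $\kappa>0$, then $Q\to-\infty$. If $\gamma<1$ and $\kappa=0$, then $\omega=\lim k\xi^3(\delta-\gamma)(1-\gamma)^2y^{\delta-3(1-\gamma)}$. If $\gamma=1$, then $2Q=\frac k\xi\big[(\xi^2(\delta-1)-2\kappa)y^\delta+2\kappa\bar yy^{\delta-1}\big]+O(1)$. These three facts give (iv).
\end{proof}

\subsection{Models with quadratic drift}

The first model below is the $3/2$ model, whose transform is known explicitly (Carr and Sun (2007)). The critical moments of the second were found by Carr and Willems (2019). Theorem \ref{tame} treats both, including the cases of equality.

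\begin{pr}\label{pquad}
In the two models below, $T^*(p)$ is either $0$ or $\infty$.

(i) Let $b(y)=\sqrt y$ and $dY_t=(aY_t-\kappa Y_t^2)dt+\xi Y_t^{3/2}dW_t$, with $\xi>0$. Then $T^*(p)=\infty$ if and only if $\xi^2+2\kappa-2p\rho\xi\ge2\xi\sqrt{p(p-1)}$.

(ii) Let $b(y)=y$ and $dY_t=(\kappa_0+\kappa_1Y_t)(\bar y-Y_t)dt+\xi Y_t\,dW_t$, with $\xi>0$, and put $k=\kappa_1/\xi-p\rho$. Then $T^*(p)=\infty$ if and only if either $k>\sqrt{p(p-1)}$, or $k=\sqrt{p(p-1)}$ and $\kappa_0\ge\kappa_1\bar y$.
\end{pr}

\begin{proof}
(i) Put $n=1+2(\kappa-p\rho\xi)/\xi^2$, so that $s'(y)$ is of order $y^{n-1}$. If $n<0$, the integrand of $v(\infty)$ is of order $y^{-2}$, and we are in Case (2). If $n\ge0$, we are in Case (3), with $R-x=2/(\xi\sqrt y)$ and
\[
Q-\frac1{8(R-x)^2}=\frac{4p(p-1)/\xi^2-n^2}{2(R-x)^2}+O(1).
\]
Apply Theorem \ref{tame}(d).

(ii) If $k<0$, the integrand of $v(\infty)$ is of order $y^{-2}$, and we are in Case (2). If $k=0$, Theorem \ref{tame}(a) applies with $\nu=\infty$. If $k>0$, Theorem \ref{tame}(b) applies, with $x\sim\xi^{-1}\log y$ and
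\[
2Q=\big(p(p-1)-k^2\big)y^2+2k(\kappa_1\bar y-\kappa_0)y/\xi+O(1).\qedhere
\]
\end{proof}

At $p=1$, the inequality in (i) becomes the martingale condition of Bernard, Cui and McLeish (2017) for the $3/2$ model.

\subsection{A model in which all moments explode together}

\begin{pr}\label{ptogether}
Let $b(y)=y^\delta$ with $0<\delta<1$, and $dY_t=\kappa Y_t\log(1+Y_t)dt+dW_t$ with $\kappa>0$. Then $T^*(p)=\kappa^{-1}\log(1/\delta)$ for every $p\notin[0,1]$ and every $\rho$.
\end{pr}

\begin{proof}
The drift $\mu_p\sim\kappa y\log y$ is eventually positive and increasing. The integrand of $v(\infty)$ is asymptotic to $1/\mu_p$, so $v(\infty)=\infty$ and Proposition \ref{area} applies. Its integrand satisfies
\[
\frac{(\lambda-V)^+}{\mu_p+\sqrt\lambda}\le k_\lambda\le\min\Big\{\sqrt{2\lambda},\frac{(\lambda-V)^+}{\mu_p}\Big\}.
\]
Splitting at $\sqrt\lambda/\log\lambda$ shows that the range $y\le\sqrt\lambda$ contributes $o(\lambda)$ to $A(\lambda)$. Beyond it, $\sqrt\lambda=o(\mu_p)$. Hence
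\[
\frac{A(\lambda)}\lambda=o(1)+(1+o(1))\int_{\sqrt\lambda}^{(\lambda/q_p)^{1/(2\delta)}}\frac{1-q_py^{2\delta}/\lambda}{\kappa y\log y}\,dy\ \longrightarrow\ \frac1\kappa\log\frac1\delta.\qedhere
\]
\end{proof}

\subsection{A model with an irregular diffusion coefficient}

In the uncorrelated Heston model, $p_+(T)$ is of order $1/T$ as $T\to0$. The same quantity has been used to compare rough and classical volatility (Keller-Ressel and Majid (2020)). The integral test shows that one-factor Markov models produce every power between $T^{-1/2}$ and $T^{-1}$.

\begin{pr}\label{pcantor}
Let $0<H<\frac12$, $\mu=0$, $\rho=0$ and $b(y)=y^{H+1/2}$. There is a Borel function $\sigma$ satisfying \eqref{ES} such that $T^*(p)\,(p(p-1))^{1/(1+2H)}$ is bounded above and below by positive constants. In particular $p_+(T)$ is of order $T^{-H-1/2}$ as $T\to0$.
\end{pr}

The construction is in Appendix \ref{B}.

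\subsection{Summary of the examples}

Table \ref{summary} shows which result settles each example, and when a moment explodes at a positive finite time.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Model & Result used & When $0<T^*(p)<\infty$\\\hline
\eqref{power}, $\delta+\gamma<1$ & Theorem \ref{tame}(a) & never\\
\eqref{power}, $\delta+\gamma=1$ & Theorem \ref{tame}(a) & $\kappa-p\rho\xi<\xi\sqrt{p(p-1)}$\\
\eqref{power}, $\delta+\gamma>1$ & Theorem \ref{tame}(a), (b) & one case of Proposition \ref{ppower}(iv)\\
Proposition \ref{pquad} & Theorem \ref{tame}(a), (b), (d) & never\\
Proposition \ref{ptogether} & Proposition \ref{area} & always, at a common time\\
Proposition \ref{pcantor} & Theorem \ref{test} & always
\end{tabular}
\caption{Moment explosions in the examples.}\label{summary}
\end{table}

\section{Concluding remarks}\label{s6}

In a one-factor diffusion model, the explosion time of each moment is determined by one linear ordinary differential equation at each boundary. Two questions are not answered here. We do not decide whether the moment is finite at the single maturity $T=T^*(p)$; J.~Lee (2026) shows, for Novikov functionals, that this can depend on arbitrarily many lower-order terms of the coefficients. We also do not treat volatility functions that are unbounded without being eventually monotone, since Lemma \ref{step} relies on \eqref{M}.

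\begin{thebibliography}{99}\small
\bibitem{AP} Andersen, L. and Piterbarg, V. (2007). Moment explosions in stochastic volatility models. \emph{Finance Stoch.} 11, 29--50.
\bibitem{BX} Bayraktar, E. and Xing, H. (2026). Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions. arXiv:2611.07083.
\bibitem{BCM} Bernard, C., Cui, Z. and McLeish, D. (2017). On the martingale property in stochastic volatility models based on time-homogeneous diffusions. \emph{Math. Finance} 27, 194--223.
\bibitem{BJ} Bourdon, A. and Jeannin, T. (2026). Moments in rough Bergomi and boundary attainment in rough Heston. arXiv:2606.07482.
\bibitem{BR} Bruggeman, C. and Ruf, J. (2016). A one-dimensional diffusion hits points fast. \emph{Electron. Commun. Probab.} 21.
\bibitem{CS} Carr, P. and Sun, J. (2007). A new approach for option pricing under stochastic volatility. \emph{Rev. Deriv. Res.} 10, 87--150.
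\bibitem{CWi} Carr, P. and Willems, S. (2019). A lognormal type stochastic volatility model with quadratic drift. arXiv:1908.07417.
\bibitem{CWu} Carr, P. and Wu, L. (2004). Time-changed L\'evy processes and option pricing. \emph{J. Financ. Econ.} 71, 113--141.
\bibitem{CZ} Chung, K.~L. and Zhao, Z. (1995). \emph{From Brownian Motion to Schr\"odinger's Equation}. Springer.
\bibitem{Ga} Gassiat, P. (2019). On the martingale property in the rough Bergomi model. \emph{Electron. Commun. Probab.} 24.
\bibitem{GGP} Gerhold, S., Gerstenecker, C. and Pinter, A. (2019). Moment explosions in the rough Heston model. \emph{Decis. Econ. Finance} 42, 575--608.
\bibitem{GJJ} Guyon, J., Jeannin, T. and Jourdain, B. (2026). The martingale property in Volterra volatility models. arXiv:2610.32684.
\bibitem{Ha} Hardy, G.~H. (1910). \emph{Orders of Infinity}. Cambridge University Press.
\bibitem{Jo} Jourdain, B. (2004). Loss of martingality in asset price models with lognormal stochastic volatility. CERMICS preprint 2004-267.
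\bibitem{KS} Karatzas, I. and Shreve, S. (1991). \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer.
\bibitem{KR} Keller-Ressel, M. (2011). Moment explosions and long-term behavior of affine stochastic volatility models. \emph{Math. Finance} 21, 73--98.
\bibitem{KM} Keller-Ressel, M. and Majid, A. (2020). A comparison principle between rough and non-rough Heston models, with applications to the volatility surface. \emph{Quant. Finance} 20; arXiv:1906.03119.
\bibitem{Kh} Khasminskii, R.~Z. (1959). On positive solutions of the equation $Au+Vu=0$. \emph{Theory Probab. Appl.} 4, 309--318.
\bibitem{KW} Kotani, S. and Watanabe, S. (1982). Krein's spectral theory of strings and generalized diffusion processes. \emph{Lecture Notes in Math.} 923, 235--259.
\bibitem{LJ} Lee, J. (2026). Spectral equality for Novikov integrability: recursive criticality and unbounded asymptotic depth. arXiv:2608.09712.
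\bibitem{LR} Lee, R. (2004). The moment formula for implied volatility at extreme strikes. \emph{Math. Finance} 14, 469--480.
\bibitem{LM} Lions, P.-L. and Musiela, M. (2007). Correlations and bounds for stochastic volatility models. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24, 1--16.
\bibitem{Ma} Maz'ya, V. (2011). \emph{Sobolev Spaces}, 2nd ed. Springer.
\bibitem{MUa} Mijatovi\'c, A. and Urusov, M. (2012a). On the martingale property of certain local martingales. \emph{Probab. Theory Related Fields} 152, 1--30.
\bibitem{MUb} Mijatovi\'c, A. and Urusov, M. (2012b). Convergence of integral functionals of one-dimensional diffusions. \emph{Electron. Commun. Probab.} 17, no.~61.
\bibitem{Mu} Musiela, M. (1986). On Kac functionals of one-dimensional diffusions. \emph{Stochastic Process. Appl.} 22, 79--88.
\bibitem{Pi} Pinsky, R. (1995). \emph{Positive Harmonic Functions and Diffusion}. Cambridge University Press.
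\bibitem{Ro} Rosenlicht, M. (1983). Hardy fields. \emph{J. Math. Anal. Appl.} 93, 297--311.
\bibitem{SS} Stummer, W. and Sturm, K.-T. (2000). On exponentials of additive functionals of Markov processes. \emph{Stochastic Process. Appl.} 85, 45--60.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{tame}}\label{A}

The process $x(Y)$ has unit diffusion coefficient and drift $\beta$, and $T_r$ is unchanged by this change of variable. We therefore work on $[0,R)$ in the variable $x$, and put $B(x)=\int_0^x\beta$. Then $s'=e^{-2B}$ and $m(dx)=2e^{2B}dx$. By Theorem \ref{expl}, $c$ may be taken as close to $r$ as we wish.

\medskip
\emph{Parts (a) and (b).} Modify $\beta$ and $V$ on a bounded set, and extend them to an odd $C^1$ function and an even continuous function on $\R$. The resulting diffusion does not explode, and by Theorem \ref{expl} the explosion time of $\E_0X_T$ is $T_r$. Girsanov's theorem and It\^o's formula give
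\begin{equation}\label{transfer}
\E_0X_T=\E\exp\Big(B(W_T)+\int_0^TQ(W_t)\,dt\Big).
\end{equation}
By the Cameron--Martin formula, $\E\exp\big(\frac\alpha2W_T^2+\frac\gamma2\int_0^TW_t^2dt\big)$ is finite exactly when $T$ is less than the blow-up time $t(\alpha,\gamma)$ of $a'=a^2+\gamma$, $a(0)=\alpha$. This time equals $\int_\alpha^\infty da/(a^2+\gamma)$ if the denominator is positive on $[\alpha,\infty)$, and is infinite otherwise. It is continuous as a map from $\R^2$ to $(0,\infty]$.

In (a), $\beta'$ has a limit, which must be $\chi$. So $2B/x^2\to\chi$ and $2Q/x^2\to\nu-\chi^2$. If $\nu<\infty$, bound $B$ and $Q$ above and below by quadratics in \eqref{transfer}. This gives $T_r=t(\chi,\nu-\chi^2)$, which is the stated integral. If $\nu=\infty$, then $T_r\le t(\chi-1,\gamma)$ for every $\gamma$, so $T_r=0$.

In (b), $B\le\alpha x^2/2+C$ for every $\alpha$, and $Q\le\gamma x^2/2+C$ for every $\gamma>\max\{\omega,0\}$. Letting $\alpha\to-\infty$ gives $T_r\ge\pi/\sqrt\gamma$. Conversely, let $0<\gamma<\omega$, so that $Q\ge\gamma x^2/2-C$. The covariance operator of the Brownian bridge on $[0,T]$ has largest eigenvalue $T^2/\pi^2$. Hence $\E[\exp(\frac\gamma2\int_0^TW_t^2dt)\mid W_T]=\infty$ if $\gamma T^2>\pi^2$, and then \eqref{transfer} is infinite. Thus $T_r\le\pi/\sqrt\gamma$.

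\medskip
\emph{Part (c).} The drift $\beta$ is eventually positive and increasing, so Proposition \ref{area} applies.

\medskip
\emph{Part (d).} We first show that $s(R)=\infty$. Otherwise $S=s(R)-s$ tends to $0$, so $|S'|/S$ is not integrable at $R$. This function lies in a Hardy field, so it tends to $\infty$. Then $v(R)=2\int_0^RS/|S'|\,dx<\infty$, contrary to Case (3).

The substitution $f=e^B\psi$ turns $\cL\psi+V\psi=\lambda\psi$ into $f''+2(Q-\lambda)f=0$. Suppose that for some $\lambda$ a solution $\psi$ is positive on $[r_0,R)$. Increase $r_0$ so that $V>\lambda$ there. Then $\psi$ is a positive concave function of $s$ on a half-line, so it is nondecreasing. The process $e^{-\lambda t}X_t\psi(Y_t)$, stopped at $\tau_{r_0}$, is a nonnegative local martingale. Hence $K_r(T)\le e^{|\lambda|T}\psi(r_1)/\psi(r_0)$ for all $T$, and $T_r=\infty$ by \eqref{KT}.

Suppose instead that, for every $\lambda$, every solution has zeros arbitrarily close to $R$. Then $y_\lambda$ exists for every $\lambda>\lambda_0$. Also $Q$ is not eventually nonpositive, so we may assume that $Q>0$ on $[0,R)$. On $[0,y_\lambda]$ the function $f=e^B\psi_\lambda$ is positive and satisfies $f''\le2\lambda f$, with initial data independent of $\lambda$. So $f\le Ce^{R\sqrt{2\lambda}}$ for $\lambda\ge1$. Now $\int\psi_\lambda^2dm=2\int f^2dx$, while $\int\psi_\lambda dm\ge m[0,y_\lambda]$ is bounded below for large $\lambda$. Hence $\log\Gamma(\lambda)=O(\sqrt\lambda)$ and $T_r=0$.

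The last sentence of (d) follows from Sturm comparison with Euler's equation $f''+af/(R-x)^2=0$, which is oscillatory at $R$ exactly when $a>\frac14$.\qed

\section{Proof of Proposition \ref{pcantor}}\label{B}

Put $d=2H$ and $\varepsilon_j=2^{-j/d}$. In each cell $[n,n+1]$, $n\ge0$, carry out the symmetric Cantor construction whose level $j$ consists of $2^j$ intervals of length $\varepsilon_j$. Let $m_1$ be the measure whose restriction to $[n,n+1]$ is the uniform probability on the intervals of level $n$. Then $m_1(A)\le C|A|^d$ for every interval $A$ of length $|A|\le1$. Let $m_2(dy)=e^{-y}dy$, and define $\sigma>0$ by $2\sigma^{-2}dy=m_1+m_2$. Condition \eqref{ES} holds, $s'=1$, $m=m_1+m_2$, and infinity is in Case (3). Take $c=1$. Below, $\asymp$ denotes comparability with constants depending only on $d$.

Fix $q>0$, and let $\lambda=\Lambda_{qb^2}(y)$ with $y$ large. Clearly $\lambda\le qy^{1+d}$. The choice $x=y-3$, $z=y-2$ shows that $\lambda\asymp qy^{1+d}$. Let $I_1$ and $I_2$ be the integral $I(y,\lambda)$ formed with $m_1$ and $m_2$, so that $I_1\le I\le I_1+I_2$. The integrand of $I_2$ is at most $\min\{\lambda^{-1/2},\,e^{-z/2}+2/(\lambda z)\}$. Hence $I_2\to0$ as $y\to\infty$.

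Choose $j$ with $\varepsilon_j^{1+d}\asymp1/\lambda$, so that $j=O(\log y)$ and $2^{-j}\asymp1/(\lambda\varepsilon_j)$. The integrand of $I_1$ is everywhere at most $C/(\lambda\varepsilon_j)$. So the cells with $n<j$ contribute $O(j2^{-j})=o(1)$. In a cell with $n\ge j$, the integrand at $z$ is also at most $1/(\lambda\Delta(z))$, where $\Delta(z)$ is the distance from $z$ to the intervals of level $j$. Summing over these intervals and over the gaps of levels $i\le j$, the cell contributes at most
\[
\frac C\lambda\Big(2^j+\sum_{i\le j}2^i(j-i+1)\Big)\le\frac{C'2^j}\lambda .
\]
On the right half of an interval of level $j$, take $x$ to be its left end. The integrand is then at least $\min\{2^{-j-1},1/(\lambda\varepsilon_j)\}$. So the contribution of the cell is $\asymp2^j/\lambda\asymp\lambda^{-1/(1+d)}$.

There are $y(1+o(1))$ such cells, so $\Theta_r(qb^2)\asymp q^{-1/(1+d)}$. Theorems \ref{test} and \ref{main}, with $q=q_p$, give the result.\qed

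\end{document}
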